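\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title[Potential Dependent Riesz Transforms and the Dini Condition]{Potential dependent Riesz transforms and rectifiability under the sharp Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
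Let $\E_A^V$ be the fundamental solution of $-\dv A\nabla+V$ on $\R^d$, $d\geq3$, where $A$ is bounded, measurable and elliptic and $V\geq0$ is locally integrable. We prove that the transform with kernel $\nabla_1\E_A^V$ is not bounded on $L^2(\mu)$ for a totally irregular measure $\mu$, assuming only that the mean oscillation of $A$ satisfies a Dini condition at $\mu$-almost every point. More generally, boundedness forces a measure of positive and finite upper density to be rectifiable. The Dini condition is sharp, as every modulus of continuity that violates it admits a counterexample. For coefficients of Dini mean oscillation and $V\in L^q_{\loc}$ with $q>d/2$, we also show that boundedness is equivalent to that of the classical Riesz transform, and that $d/2$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Radon measure on $\R^d$, where $d\geq3$, and put $n:=d-1$. The $n$-dimensional Riesz transform is the singular integral
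$$
R_\mu f(x):=\int\frac{x-y}{|x-y|^{n+1}}f(y)\,d\mu(y).
$$
Its boundedness on $L^2(\mu)$ places strong restrictions on the densities
$$
\Theta^{n,*}(x,\mu):=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^n},\qquad
\Theta^n_*(x,\mu):=\liminf_{r\to0}\frac{\mu(B(x,r))}{r^n}.
$$
A non-zero measure is \emph{totally irregular} if $0=\Theta^n_*<\Theta^{n,*}<\infty$ almost everywhere. Eiderman, Nazarov and Volberg \cite{ENV} showed that $R_\mu$ is unbounded for all such measures. Nazarov, Tolsa and Volberg then solved the David--Semmes problem in codimension one \cite{NTV1}. They deduced in \cite{NTV2} that if $R_\mu$ is bounded and $0<\Theta^{n,*}<\infty$ almost everywhere, then $\mu$ is \emph{rectifiable}. This means that $\mu\ll\HH^n$ and that $\mu$ is carried by countably many Lipschitz images of $\R^n$.

We ask for which Schr\"odinger operators $L_A^V=-\dv A\nabla+V$ these theorems survive. The potential $V$ is always non-negative and locally integrable. The matrix $A$ is real and measurable, need not be symmetric, and satisfies
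\begin{equation}\label{ell}
\langle A(x)\xi,\xi\rangle\geq\lambda|\xi|^2,\qquad |A(x)\xi|\leq\Lambda|\xi|\qquad(x,\xi\in\R^d)
\end{equation}
for some $\lambda,\Lambda>0$. The fundamental solution $\E_A^V$ gives rise to the transform
$$
T^V_{A,\mu}f(x):=\int\nabla_1\E_A^V(x,y)f(y)\,d\mu(y).
$$
We call it bounded on $L^2(\mu)$ if its kernel exists at $\mu\times\mu$-almost every pair $x\neq y$ and its truncations to $|x-y|>t$ are bounded uniformly in $t>0$. The supremum of their norms is denoted by $\|T^V_{A,\mu}\|$.

For H\"older continuous $A$ and $V=0$, unboundedness for totally irregular measures is due to Conde-Alonso, Mourgoglou and Tolsa \cite{CMT}, and the rectifiability theorems to Prat, Puliatti and Tolsa \cite{PPT}. Bailey, Morris and Reguera \cite[Theorem 1.1]{BMR} extended the first of these results to potentials in the reverse H\"older class $RH_d$, still with H\"older continuous $A$. Rougher coefficients are measured by
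$$
\omega_A(x,r):=\fint_{B(x,r)}\Big|A-\fint_{B(x,r)}A\Big|,\qquad\omega_A(r):=\sup_{x\in\R^d}\omega_A(x,r).
$$
For $V=0$, Molero, Mourgoglou, Puliatti and Tolsa \cite{MMPT} proved that $T^0_{A,\mu}$ and $R_\mu$ are bounded simultaneously, for compactly supported $\mu$ with $\mu(B(x,r))\lesssim r^n$, under the double Dini condition
\begin{equation}\label{ddini}
\int_0^1\omega_A(r)\log\frac1r\,\frac{dr}r<\infty.
\end{equation}
This condition is also assumed in \cite{MMP}, and to our knowledge it is the weakest under which the geometric conclusions were known.

Our main result removes the hypothesis on the potential from \cite{BMR}. It also removes both the logarithm and the uniformity in $x$ from \eqref{ddini}.

\begin{thm}\label{main}
Let $A$ satisfy \eqref{ell} and let $0\leq V\in L^1_{\loc}(\R^d)$. Suppose that for $\mu$-almost every $x$ we have $0<\Theta^{n,*}(x,\mu)<\infty$ and
\begin{equation}\label{dini}
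\int_0^1\omega_A(x,r)\,\frac{dr}r<\infty.
\end{equation}
If $T^V_{A,\mu}$ is bounded on $L^2(\mu)$, then $\mu$ is rectifiable. In particular, $T^V_{A,\mu}$ is not bounded on $L^2(\mu)$ if $\mu$ is totally irregular.
\end{thm}

The coefficients need not be continuous. For example, \eqref{dini} is automatic when $A\in W^{1,p}_{\loc}$ for some $p>1$. The existence of the kernel is automatic when $V\in L^q_{\loc}$ for some $q>1$, and hence for every reverse H\"older potential (see Remark~\ref{auto}). For the remaining potentials, the last assertion says that the transform is either undefined or unbounded.

When the Dini condition holds uniformly, there is a quantitative version.

\begin{thm}\label{quant}
Let $A$ satisfy \eqref{ell} and $\int_0^1\omega_A(r)\,dr/r<\infty$, and let $0\leq V\in L^q_{\loc}(\R^d)$ with $q>d/2$. If $\supp\mu\subset B(0,D)$ and $\mu(B(x,r))\leq c_0r^n$ for all $x$ and $r$, then
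$$
1+\|T^V_{A,\mu}\|\simeq1+\|R_\mu\|,
$$
with constants depending only on $d$, $A$, $V$, $q$, $D$ and $c_0$.
\end{thm}

By Gehring's lemma this covers all of $RH_{d/2}$. Together with \cite{DS,NTV1}, it shows that a compactly supported Ahlfors regular measure is uniformly rectifiable precisely when $T^V_{A,\mu}$ is bounded. The next theorem shows that both thresholds are the right ones.

\begin{thm}\label{sharp}
\textup{(a)} Let $\vartheta:[0,\infty)\to[0,\infty)$ be continuous, non-decreasing and concave, with $\vartheta(0)=0$ and $\int_0^1\vartheta(r)\,dr/r=\infty$. There are a symmetric matrix $A$, with $\frac12I\leq A\leq2I$ and $|A(x)-A(y)|\leq\vartheta(|x-y|)$, and a compactly supported totally irregular measure $\mu$ with the following properties. Every local weak solution of $\dv A\nabla u=0$ is $C^1$ and has zero gradient on $\supp\mu$. Moreover, $\|T^V_{A,\mu}\|=0$ whenever $0\leq V\in L^q_{\loc}$ with $q>1$. The measure can instead be chosen Ahlfors regular and purely unrectifiable.

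\textup{(b)} If $1<q<d/2$, then there are $V\in RH_q$ and a compactly supported measure $\mu$ with $\mu(B(x,r))\lesssim r^n$ such that $T^V_{I,\mu}$ is bounded on $L^2(\mu)$ but $R_\mu$ is not.
\end{thm}

Thus the theorem of \cite{BMR} holds for all elliptic matrices with a given concave modulus of continuity if and only if that modulus is Dini.

The logarithm in \eqref{ddini} arises because freezing the coefficients at scale $r$ produces a relative error of order $\int_0^r\omega_A(t)\,dt/t$, which is then summed over all scales. We show that this part of the error is a matrix factor depending only on $x$ and the scale. The factor has bounded variation in the scale, so it can be handled by summation by parts, and the remainder is summable under a single Dini condition. We then use spherical harmonics, a theorem of D\k{a}browski and Tolsa \cite{DT} and absorption, following the scheme of \cite{MMPT}. The potential enters through the resolvent identity, as in \cite{Shen,BMR}. For $V\in L^1_{\loc}$ the differentiated identity need not converge, and we first subtract a second solution having the same value at the point in question.

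Section~\ref{sec:prelim} collects background material, and Section~\ref{sec:kernel} contains the kernel estimates. Theorems~\ref{main} and~\ref{quant} are proved in Section~\ref{sec:proof}, and Theorem~\ref{sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Implicit constants depend only on $d$, $\lambda$ and $\Lambda$ unless otherwise indicated. We write $L:=L^0_A$, $\E^0:=\E^0_A$ and $\E:=\E^V_A$, as well as $V(B):=\int_BV$ and $r_k:=2^{-k}$ for $k\in\Z$. The compact convex set of constant matrices satisfying \eqref{ell} is $\MM$, and $L_{A_0}:=-\dv A_0\nabla$ for $A_0\in\MM$.
\end{notation}

Gradients must be evaluated on Lebesgue null sets. Fix a standard radial mollifier $\varphi_s$ supported in $B(0,s)$. For $u\in L^1_{\loc}$ put
$$
D_su(x):=\nabla(\varphi_s*u)(x),\qquad\nabla u(x):=\lim_{s\to0}D_su(x),
$$
whenever the limit exists. This agrees with the classical gradient at points of differentiability, and with the weak gradient at its Lebesgue points. On kernels, $D_s$ acts in the first variable. For every affine function $\ell$,
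\begin{equation}\label{Ds}
|D_su(x)-\nabla\ell|\lesssim\frac1s\fint_{B(x,s)}|u-\ell|.
\end{equation}

\subsection{Divergence Form Elliptic Operators}

If $Lu=0$ in $2B$ and $B$ has radius $r$, then the estimates of Caccioppoli and De Giorgi--Nash--Moser (see \cite[Chapter 4]{HL}) give
\begin{equation}\label{DG}
r\Big(\fint_B|\nabla u|^2\Big)^{1/2}+\sup_B|u|+r^\alpha[u]_{C^\alpha(B)}\lesssim\fint_{2B}|u|
\end{equation}
for some $\alpha=\alpha(d,\lambda,\Lambda)\in(0,1)$. The bound on the supremum also holds for non-negative subsolutions. If $Lw=\dv G$ in $2B$, then subtracting the solution with zero boundary values shows that
\begin{equation}\label{cacc}
\Big(\fint_B|\nabla w|^2\Big)^{1/2}\lesssim\frac1r\fint_{2B}|w|+\Big(\fint_{2B}|G|^2\Big)^{1/2}.
\end{equation}
By \cite{GW,HK}, the function $\E^0(\cdot,y)$ lies in $W^{1,1}_{\loc}(\R^d)\cap W^{1,2}_{\loc}(\R^d\setminus\{y\})$, solves $L\E^0(\cdot,y)=\delta_y$, and satisfies $\E^0(x,y)\simeq|x-y|^{1-n}$. We often combine this with
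\begin{equation}\label{avg}
\fint_{B(x,t)}|\xi-y|^{-\beta}\,d\xi\lesssim_\beta(t+|x-y|)^{-\beta}\qquad(0<\beta<d).
\end{equation}

If $A_0\in\MM$ has symmetric part $S$, then $L_{A_0}$ has the fundamental solution
$$
\Gamma(z;A_0)=c_d(\det S)^{-1/2}|S^{-1/2}z|^{1-n},
$$
which is smooth in $(z,A_0)$ for $z\neq0$. Put $\NN G(\xi):=\int\nabla\Gamma(\xi-z;A_0)\cdot G(z)\,dz$. By \eqref{avg},
\begin{equation}\label{NG}
\fint_{B(x,t)}|\NN G|\lesssim\int\frac{|G(z)|}{(t+|z-x|)^n}\,dz,
\end{equation}
and $L_{A_0}\NN G=\dv G$ in the sense of distributions when the right side is finite.

For $k\in\Z$ we set $A_k(x):=\fint_{B(x,r_k)}A\in\MM$ and
$$
\omega_k(x):=\omega_A(x,r_k),\qquad\tau_k(x):=\sum_{j\geq k}\omega_j(x),\qquad\eta_k(x):=\sum_{j\in\Z}2^{-|j-k|}\omega_j(x).
$$
Since $\omega_A(x,r)\lesssim\omega_A(x,r')$ for $r\leq r'\leq2r$, condition \eqref{dini} implies $\tau_k(x)\to0$ as $k\to\infty$. Since $|A_{k+1}-A_k|\lesssim\omega_k\lesssim1$, we also have
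\begin{equation}\label{tele}
\fint_{B(x,r_j)}|A-A_k(x)|\lesssim\sum_{i=\min(j,k)}^{\max(j,k)}\omega_i(x),\qquad\sum_{j\geq k}\eta_j(x)\lesssim1+\tau_k(x).
\end{equation}

\subsection{Locally Integrable Potentials}

For $g\in L^1_{\loc}(\R^d)$ we have, by \cite[Section 2.4.3]{EG},
\begin{equation}\label{dens}
\lim_{t\to0}t^{-n}\int_{B(x,t)}|g|=0\qquad\text{for $\HH^n$-almost every }x.
\end{equation}
Hence the sets
$$
Z_N:=\{x:V(B(x,t))\leq Nt^n\text{ for }0<t\leq2\},\qquad N\geq1,
$$
cover $\HH^n$-almost all of $\R^d$. Summing over annuli gives
\begin{equation}\label{ZN}
\int_{B(x,t)}|z-x|^{\gamma-n}V(z)\,dz\lesssim_\gamma Nt^\gamma\qquad(x\in Z_N,\ 0<t\leq2,\ \gamma>0).
\end{equation}

Let $V_m:=\min(V,m)\mathbf 1_{B(0,m)}$. The fundamental solutions $\E_A^{V_m}$ decrease with $m$ by the maximum principle, and we define $\E$ to be their limit. Finite energy solutions for $V_m$ converge weakly to those for $V$. Thus $\E$ is the kernel of the inverse of $L_A^V$, and for reverse H\"older potentials it is the usual fundamental solution.

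Call $y$ \emph{admissible} if $\int_{B(y,1)}|z-y|^{1-n}V(z)\,dz<\infty$. All points of $Z_N$ are admissible. Apart from measurability, we use only the following properties of $\E$.

\begin{lem}\label{fund}
If $y$ is admissible, then $0\leq\E(\cdot,y)\leq\E^0(\cdot,y)$,
\begin{equation}\label{mass}
\int V(z)\E(z,y)\,dz\leq1,
\end{equation}
and for Lebesgue almost every $x$,
\begin{equation}\label{res}
\E(x,y)=\E^0(x,y)-\int\E^0(x,z)V(z)\E(z,y)\,dz.
\end{equation}
Also, $\E(\cdot,y)$ is a $W^{1,2}_{\loc}$ weak solution of $L_A^Vu=0$ in $\R^d\setminus\{y\}$.
\end{lem}

\begin{proof}
For $V_m$ in place of $V$, \eqref{res} is the resolvent identity. In that case the left side of \eqref{mass}, as a function of $y$, is the solution of $L_{A^*}^{V_m}\psi=V_m$ that vanishes at infinity. The constant $1$ solves the same equation, so $\psi\leq1$ by the maximum principle.

Now let $m\to\infty$. Fatou's lemma gives \eqref{mass}. In \eqref{res}, the part of the integral over $B(0,t)$ converges for almost every $x$ by dominated convergence, since $V\E^0(\cdot,y)\in L^1_{\loc}$. The rest is $O(t^{1-n})$ as $t\to\infty$, uniformly in $m$, by \eqref{mass}. Finally, the functions $\E_A^{V_m}(\cdot,y)$ are locally bounded in $L^\infty\cap W^{1,2}$ away from $y$, by Caccioppoli's inequality. The equation therefore passes to the limit.
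\end{proof}

\subsection{Singular Integrals}

A finite measure $\sigma$ has \emph{growth $c_0$} if $\sigma(B(x,t))\leq c_0t^n$ for all $x$ and $t$. In that case the operator
$$
M_\sigma f(x):=\sup_{t>0}t^{-n}\int_{B(x,t)}|f|\,d\sigma
$$
has norm $\lesssim c_0$ on $L^2(\sigma)$, by the centred maximal theorem. For a kernel $K$ put
$$
K_{\sigma,t}f(x):=\int_{|x-y|>t}K(x,y)f(y)\,d\sigma(y),\qquad\|K\|_{\sigma,\eps}:=\sup_{t\geq\eps}\|K_{\sigma,t}\|_{L^2(\sigma)\to L^2(\sigma)},
$$
and $\|K\|_\sigma:=\sup_{\eps>0}\|K\|_{\sigma,\eps}$. In this notation $R$, $T^0$ and $T$ stand for the Riesz kernel, $\nabla_1\E^0$ and $\nabla_1\E$. The letter $H$ denotes a convolution kernel that is odd, homogeneous of degree $-n$ and $C^2$ away from the origin. We write $[H]:=\|H\|_{C^2(\mathbb S^n)}$.

We rely on the following three results.

\begin{thm}\label{known}
Let $\sigma$ have growth $c_0$.

\textup{(a) \cite[Theorem 1.1]{NTV2}} If $\HH^n(F)<\infty$ and $R$ is bounded on $L^2(\HH^n|_F)$, then $F$ is $n$-rectifiable.

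\textup{(b) \cite[Corollary 1.4]{DT}} $\|H\|_\sigma\lesssim[H]\,\|R\|_\sigma$.

\textup{(c) \cite{NTrV}} $\big\|\sup_{t>0}|H_{\sigma,t}f|\big\|_{L^2(\sigma)}\lesssim(c_0[H]+\|H\|_\sigma)\|f\|_{L^2(\sigma)}$.
\end{thm}

The change of variables $z\mapsto S^{-1/2}z$ turns $\nabla\Gamma(\cdot;A_0)$ into the Riesz kernel multiplied by an invertible matrix. It preserves the class of kernels $H$, and it alters their truncations by $O([H]M_\sigma f)$. So (b) implies
\begin{equation}\label{DTA}
\|H\|_\sigma\lesssim[H]\big(c_0+\|\nabla\Gamma(\cdot;A_0)\|_\sigma\big)\qquad(A_0\in\MM).
\end{equation}
For absorption we need a version in which all norms are finite in advance.

\begin{lem}\label{moll}
Let $\sigma$ have growth $c_0$, and let $\nu=\sigma^\eps:=\sigma*\big(|B(0,\eps)|^{-1}\mathbf 1_{B(0,\eps)}\big)$. Then
\begin{align}
\|H\|_\nu&\lesssim c_0[H]+\|H\|_{\sigma,\eps},\label{m1}\\
\Big\|\sup_{t\geq\eps}|H_{\sigma,t}f|\Big\|_{L^2(\sigma)}&\lesssim(c_0[H]+\|H\|_\nu)\|f\|_{L^2(\sigma)}.\label{m2}
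\end{align}
Consequently, for every $A_0\in\MM$,
\begin{equation}\label{m3}
\Big\|\sup_{t\geq\eps}|H_{\sigma,t}f|\Big\|_{L^2(\sigma)}\lesssim[H]\big(c_0+\|\nabla\Gamma(\cdot;A_0)\|_{\sigma,\eps}\big)\|f\|_{L^2(\sigma)}.
\end{equation}
\end{lem}

\begin{proof}
The measure $\nu$ has growth $c_0$ and Lebesgue density $\lesssim c_0/\eps$. The measure
$$
d\pi(x,x'):=|B(0,\eps)|^{-1}\mathbf 1_{\{|x-x'|<\eps\}}\,d\sigma(x)\,dx'
$$
has marginals $\sigma$ and $\nu$. Let $P:L^2(\pi)\to L^2(\sigma)$ and $P':L^2(\pi)\to L^2(\nu)$ be the corresponding conditional expectations. If $t\geq\eps$ and $|z-z'|\leq2\eps$, then
$$
\big|H(z)\mathbf 1_{\{|z|>t\}}-H(z')\mathbf 1_{\{|z'|>t\}}\big|\lesssim[H]\,t\,(t+|z|)^{-n-1}.
$$
This follows from the size of $H$ when $|z|\leq5t$, and from the mean value theorem otherwise. Take $z=x-y$ and $z'=x'-y'$, and integrate against $G\,d\pi(y,y')$. For $|x-x'|<\eps\leq t$ we obtain
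$$
|H_{\sigma,t}(PG)(x)-H_{\nu,t}(P'G)(x')|\lesssim[H]\,M_\sigma(P|G|)(x).
$$

Choose $G(y,y')=g(y')$ and take norms in $L^2(\pi)$. This gives the bound \eqref{m1} for $t\geq\eps$. The part of the operator with $t<|x-y|\leq\eps$ has norm $\lesssim c_0[H]$ on $L^2(\nu)$, by Schur's test and the density bound, so \eqref{m1} follows. The choice $G(y,y')=f(y)$, together with Theorem~\ref{known}(c) for $\nu$, gives \eqref{m2}. For \eqref{m3}, apply \eqref{m2}, then \eqref{DTA} for $\nu$, then \eqref{m1} for $\nabla\Gamma(\cdot;A_0)$.
\end{proof}

\section{Kernel Estimates}\label{sec:kernel}

In this section $A$ is only assumed to satisfy \eqref{ell}. We begin by comparing solutions for $L$ and for $L_{A_0}$. Although gradients of solutions may be unbounded, the error is linear in the $L^1$ norm of $A-A_0$. The reason is that it is a product of two $L^2$ norms, each controlled by the square root of this $L^1$ norm. A similar mechanism appears in the study of small inclusions in \cite{CV}.

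\begin{lem}\label{comp}
Let $B$ be a ball of radius $r$ and let $A_0\in\MM$.

\textup{(a)} Suppose that $Lu=0$ in $8B$. Put $\kappa:=\fint_{8B}|A-A_0|$ and $m:=r^{-1}\inf_{c}\fint_{8B}|u-c|$. Then
\begin{equation}\label{key}
\fint_B|A-A_0||\nabla u|\lesssim\kappa m,
\end{equation}
and there is $h$ with $L_{A_0}h=0$ in $B$ and $\fint_B|u-h|\lesssim r\kappa m$.

\textup{(b)} Suppose that $L_{A_0}g=0$ in $B$ and $\nabla g$ is bounded. Then there is $v$ with $Lv=0$ in $B$ and
$$
\fint_B|v-g|\lesssim r\|\nabla g\|_{L^\infty(B)}\fint_B|A-A_0|.
$$
\end{lem}

\begin{proof}
By scaling we may take $r=1$.

(a) Normalise so that $m=1$, and subtract a constant so that $\|u\|_{L^1(8B)}\lesssim1$. Then $\|\nabla u\|_{L^2(4B)}\lesssim1$. As $A$ is bounded, $\|A-A_0\|_{L^2(8B)}\lesssim\kappa^{1/2}\lesssim1$. Let $w:=\NN\big(\mathbf 1_{4B}(A-A_0)\nabla u\big)$. By \eqref{NG} and the Cauchy--Schwarz inequality, $\|w\|_{L^1(4B)}\lesssim\kappa^{1/2}$.

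The function $h_0:=u-w$ solves $L_{A_0}h_0=0$ in $4B$, so $\|\nabla h_0\|_{L^\infty(2B)}\lesssim1$. In $2B$ we have $Lw=-Lh_0=\dv((A-A_0)\nabla h_0)$. Hence \eqref{cacc} gives $\|\nabla w\|_{L^2(B)}\lesssim\kappa^{1/2}$, and
$$
\int_B|A-A_0||\nabla u|\leq\|A-A_0\|_{L^1(B)}\|\nabla h_0\|_{L^\infty(B)}+\|A-A_0\|_{L^2(B)}\|\nabla w\|_{L^2(B)}\lesssim\kappa.
$$
This is \eqref{key}. By \eqref{NG}, the function $h:=u-\NN(\mathbf 1_B(A-A_0)\nabla u)$ has the required properties.

(b) Assume that $|\nabla g|\leq1$, and put $\kappa:=\fint_B|A-A_0|$. Let $\tilde A$ equal $A$ on $B$ and $A_0$ elsewhere. The Lax--Milgram lemma gives $w\in\dot W^{1,2}(\R^d)\subset L^{2d/(d-2)}$ with
$$
-\dv\tilde A\nabla w=\dv(\mathbf 1_B(A-A_0)\nabla g),\qquad\|\nabla w\|_2\lesssim\kappa^{1/2}.
$$
Then $v:=g+w$ solves $Lv=0$ in $B$. Moreover $L_{A_0}w=\dv G$ on $\R^d$, where $G:=\mathbf 1_B(A-A_0)(\nabla g+\nabla w)$ satisfies $\|G\|_1\lesssim\kappa$. By uniqueness $w=\NN G$, and \eqref{NG} finishes the proof.
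\end{proof}

A Campanato iteration now works at a single point. For the corresponding $C^1$ estimate under a uniform condition, see \cite{DK}.

\begin{lem}\label{diff}
There is $\eps_0=\eps_0(d,\lambda,\Lambda)\in(0,1)$ with the following property. If $\tau_k(x)\leq\eps_0$ and $u$ is an integrable solution of $Lu=0$ in $B(x,r_k)$, then $\nabla u(x)$ exists, and for every affine $\ell$,
$$
|\nabla u(x)-\nabla\ell|\leq\sup_{0<s\leq r_k}|D_su(x)-\nabla\ell|\lesssim\frac1{r_k}\fint_{B(x,r_k)}|u-\ell|+\tau_k(x)|\nabla\ell|.
$$
\end{lem}

\begin{proof}
Let $\theta\leq1/16$ be a power of $2$. Put $\rho_i:=\theta^ir_k$ and $\kappa_i:=\omega_A(x,\rho_i)$, so that $\sum_{i\geq0}\kappa_i\leq\tau_k(x)$. Starting from $\ell_0:=\ell$, we construct affine functions $\ell_i$ and write
$$
p_i:=\nabla\ell_i,\qquad e_i:=\rho_i^{-1}\fint_{B(x,\rho_i)}|u-\ell_i|.
$$
Apply Lemma~\ref{comp}(a) with $8B=B(x,\rho_i)$ and $A_0=\fint_{8B}A$. It gives $h$ with $\rho_i^{-1}\fint_B|u-h|\lesssim\kappa_i(e_i+|p_i|)$. Let $\ell_{i+1}$ be the first order Taylor polynomial of $h$ at $x$. Interior estimates for the constant coefficient solution $h-\ell_i$ give
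\begin{align*}
|p_{i+1}-p_i|&\leq C(e_i+\kappa_i|p_i|),\\
e_{i+1}&\leq C\theta(e_i+\kappa_i|p_i|)+C\theta^{-d-1}\kappa_i(e_i+|p_i|).
\end{align*}
Choose $\theta$, and then $\eps_0$, so that $e_{i+1}\leq e_i/2+C'\kappa_i|p_i|$. Summing, we get for every $I$ that
$$
\sum_{i\leq I}\big(e_i+|p_{i+1}-p_i|\big)\lesssim e_0+\tau_k(x)\Big(|p_0|+\sum_{i\leq I}|p_{i+1}-p_i|\Big).
$$
For small $\eps_0$ the last sum is absorbed, so the full series is $\lesssim e_0+\tau_k(x)|p_0|$. In particular $e_i\to0$ and $p_i$ converges. Finally, \eqref{Ds} gives $|D_su(x)-p_i|\lesssim e_i$ for $\rho_{i+1}<s\leq\rho_i$.
\end{proof}

The errors $\tau_k(x)$ need not be summable in $k$. The next proposition replaces them with the summable errors $\eta_k(x)$, at the cost of a matrix factor. The idea of following the linear part of a solution through the scales also underlies \cite{MM}.

\begin{prop}\label{matrix}
Suppose that $\tau_{k_0}(x)\leq\eps_0$. There are matrices $Q_k(x)$, $k\geq k_0$, with
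\begin{equation}\label{BV}
|Q_k(x)-I|\lesssim\tau_k(x),\qquad|Q_{k+1}(x)-Q_k(x)|\lesssim\omega_k(x),
\end{equation}
and with the following property. If $Lu=0$, $L_{A_k(x)}h=0$ and $|\nabla h|+r_k|\nabla^2h|\leq m$ in $B(x,r_k)$, then
$$
|\nabla u(x)-Q_k(x)\nabla h(x)|\lesssim\frac1{r_k}\fint_{B(x,r_k)}|u-h|+m\,\eta_k(x).
$$
\end{prop}

\begin{proof}
Take $x=0$, write $B_k:=B(0,r_k)$, and omit $x$ from the notation. Apply Lemma~\ref{comp}(b) to the coordinate functions on $B_k$, with $A_0=A_k$, and take linear combinations. This gives solutions $U_{k,p}$ for $L$ in $B_k$, linear in $p\in\R^d$, with
$$
\fint_{B_k}|U_{k,p}(z)-p\cdot z|\,dz\lesssim r_k\omega_k|p|.
$$
Define $Q_kp:=\nabla U_{k,p}(0)$. The first bound in \eqref{BV} is Lemma~\ref{diff} with $\ell(z)=p\cdot z$. The second is the same lemma for $U_{k,p}-U_{k+1,p}$ on $B_{k+1}$ with $\ell=0$.

Now let $p:=\nabla h(0)$ and $g(z):=h(z)-h(0)-p\cdot z$. Then $L_{A_k}g=0$, and $|\nabla g|\leq2^{k-j}m$ on $B_j$ for $j\geq k$. Lemma~\ref{comp}(b) with $A_0=A_k$ and \eqref{tele} give solutions $v_j$ for $L$ in $B_j$ with
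$$
\frac1{r_j}\fint_{B_j}|v_j-g|\lesssim b_j:=2^{k-j}m\sum_{i=k}^j\omega_i.
$$
By Lemma~\ref{diff} with $\ell=0$,
$$
|\nabla v_j(0)-\nabla v_{j+1}(0)|\lesssim b_j+b_{j+1},\qquad|\nabla v_j(0)|\lesssim b_j+2^{k-j}m\to0.
$$
Hence $|\nabla v_k(0)|\lesssim\sum_{j\geq k}b_j\lesssim m\eta_k$. It remains to apply Lemma~\ref{diff} with $\ell=0$ to the solution $u-h(0)-U_{k,p}-v_k$. Its mean modulus on $B_k$ is $\lesssim\fint_{B_k}|u-h|+r_km\omega_k$.
\end{proof}

To apply this to the fundamental solution, we freeze the coefficients at the pole.

\begin{lem}\label{pole}
For all $y\in\R^d$ and $k\in\Z$,
$$
\fint_{B(y,r_k)}|\E^0(\xi,y)-\Gamma(\xi-y;A_k(y))|\,d\xi\lesssim r_k^{1-n}\eta_k(y).
$$
\end{lem}

\begin{proof}
Put $A_0:=A_k(y)$, $G:=(A-A_0)\nabla_1\E^0(\cdot,y)$ and $\kappa_j:=\fint_{B(y,r_j)}|A-A_0|$. Cover the annulus $\{r_{j+2}\leq|z-y|<r_{j+1}\}$ by boundedly many balls of radius $r_j/64$ centred in it. By \eqref{key}, the integral of $|G|$ over the annulus is $\lesssim r_j\kappa_j$. Therefore \eqref{NG} gives
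\begin{equation}\label{polesum}
\fint_{B(y,t)}|\NN G|\lesssim\sum_{j\in\Z}\frac{r_j\kappa_j}{(t+r_j)^n}\lesssim t^{1-n}.
\end{equation}
The function $\E^0(\cdot,y)-\Gamma(\cdot-y;A_0)-\NN G$ is annihilated by $L_{A_0}$ on $\R^d$. Its mean modulus on $B(y,t)$ tends to zero as $t\to\infty$, so it vanishes. Since $n\geq2$, the sum in \eqref{polesum} for $t=r_k$ is at most $r_k^{1-n}\sum_j2^{-|j-k|}\kappa_j$. By \eqref{tele} this is $\lesssim r_k^{1-n}\eta_k(y)$.
\end{proof}

\begin{thm}\label{expansion}
Suppose that $k_0\geq0$ and $\tau_{k_0}(x)\leq\eps_0$. Then $\nabla_1\E^0(x,y)$ exists for all $y\neq x$, and
\begin{equation}\label{size}
\sup_{s>0}|D_s\E^0(x,y)|\lesssim|x-y|^{-n}+2^{k_0}|x-y|^{1-n}.
\end{equation}
If $k\geq k_0$ and $2r_k<|x-y|\leq4r_k$, then
\begin{equation}\label{exp}
\big|\nabla_1\E^0(x,y)-Q_k(x)\nabla\Gamma(x-y;A_k(x))\big|\lesssim r_k^{-n}\big(\eta_k(x)+\eta_k(y)\big).
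\end{equation}
\end{thm}

\begin{proof}
Let $k\geq k_0$ be minimal with $2r_k<|x-y|$. Lemma~\ref{diff} gives the existence of the gradient. It also gives $|D_s\E^0(x,y)|\lesssim|x-y|^{1-n}/r_k$ for $s\leq r_k$. For $s>r_k$ the same bound follows from \eqref{Ds} and \eqref{avg}. This proves \eqref{size}.

In the situation of \eqref{exp} we have $B(x,r_k)\subset B(y,r_{k-3})$, so
$$
|A_k(x)-A_{k-3}(y)|\lesssim\omega_{k-3}(y)\leq\eta_{k-3}(y)\lesssim\eta_k(y).
$$
Put $h:=\Gamma(\cdot-y;A_k(x))$. Lemma~\ref{pole} and the smoothness of $\Gamma$ in the matrix give $\fint_{B(x,r_k)}|\E^0(\cdot,y)-h|\lesssim r_k^{1-n}\eta_k(y)$. Now apply Proposition~\ref{matrix} with $m\simeq r_k^{-n}$.
\end{proof}

We turn to the potential. Call $x$ \emph{regular with constant $C_1$} if, for all $z\neq x$, the gradient $\nabla_1\E^0(x,z)$ exists and
$$
\sup_{s>0}|D_s\E^0(x,z)|\leq C_1\big(|x-z|^{-n}+|x-z|^{1-n}\big).
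$$
Since the larger of $|z-x|$ and $|z-y|$ is at least $|x-y|/2$, we have for $n-1\leq\beta\leq n$ that
\begin{equation}\label{3G}
|z-x|^{-\beta}|z-y|^{1-n}\lesssim|x-y|^{1-n}\big(|z-x|^{-\beta}+|z-y|^{-\beta}\big).
\end{equation}

\begin{prop}\label{potJ}
Let $D\geq1$ and $J(x):=\int_{B(0,2D)}|x-z|^{-n}V(z)\,dz$. Suppose that $x,y\in B(0,D)$ are distinct, that $J(x)+J(y)<\infty$, and that $x$ is regular with constant $C_1$. Then $\nabla_1\E(x,y)$ exists and
\begin{gather}
\nabla_1\E(x,y)=\nabla_1\E^0(x,y)-\int\nabla_1\E^0(x,z)V(z)\E(z,y)\,dz,\label{dres}\\
|\nabla_1\E(x,y)-\nabla_1\E^0(x,y)|\lesssim_{C_1,D}1+|x-y|^{1-n}(J(x)+J(y)).\label{Jbound}
\end{gather}
\end{prop}

\begin{proof}
The point $y$ is admissible. Apply $D_s$ to \eqref{res}, using \eqref{mass} and Fubini's theorem. Uniformly in $s$, the resulting integrand is bounded by a multiple of $|x-z|^{-n}|z-y|^{1-n}V(z)$ on $B(0,2D)$, and by a multiple of $V(z)\E(z,y)$ elsewhere. By \eqref{3G} and \eqref{mass}, the integral of this majorant is controlled by the right side of \eqref{Jbound}. Dominated convergence gives both claims.
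\end{proof}

\begin{rmk}\label{auto}
Let $g\in L^p_{\loc}$ with $1<p<\infty$. H\"older's inequality and \eqref{dens} for $|g|^p$ give $t^{-n}\int_{B(x,t)}|g|=O(t^{1-1/p})$ as $t\to0$, at $\HH^n$-almost every $x$. Taking $g=\nabla A$ and using the Poincar\'e inequality, we see that \eqref{dini} holds $\HH^n$-almost everywhere if $A\in W^{1,p}_{\loc}$. Taking $g=V$, we see that $J$ is finite $\HH^n$-almost everywhere if $V\in L^p_{\loc}$. A measure of finite upper density is absolutely continuous with respect to $\HH^n$. With Theorem~\ref{expansion} and Proposition~\ref{potJ}, this justifies the comments following Theorem~\ref{main}.
\end{rmk}

For $V\in L^1_{\loc}$ we cannot rely on the finiteness of $J$. Instead we use the existence of the gradient for one auxiliary pole.

\begin{prop}\label{potL1}
For each $N$ there is $\rho_0=\rho_0(N,d,\lambda,\Lambda)\in(0,1)$ with the following property. Let $x,y,y_0\in Z_N$ satisfy $0<|x-y|\leq|x-y_0|\leq\rho_0$. Suppose that $x$ is regular with constant $C_1$ and that $\nabla_1\E(x,y_0)$ exists. Then $\nabla_1\E(x,y)$ exists and
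$$
|\nabla_1\E(x,y)-\nabla_1\E^0(x,y)|\lesssim_{N,C_1}\big(|x-y_0|^{-1}+|\nabla_1\E(x,y_0)|\big)|x-y|^{\frac12-n}.
$$
\end{prop}

\begin{proof}
Put $r:=|x-y|$ and $\rho:=|x-y_0|$. For $\zeta\in\{y,y_0\}$ define
$$
e_\zeta:=\E^0(x,\zeta)-\int\E^0(x,z)V(z)\E(z,\zeta)\,dz.
$$
The integral converges by \eqref{ZN} and \eqref{mass}.

\textit{Step 1: Continuity in the mean.} By \eqref{DG} for $t\leq|x-z|/4$, and by \eqref{avg} otherwise,
$$
\fint_{B(x,t)}|\E^0(\xi,z)-\E^0(x,z)|\,d\xi\lesssim t^\alpha|x-z|^{1-n-\alpha}.
$$
Insert this in \eqref{res}. Use \eqref{ZN} and $\E(z,\zeta)\lesssim|x-\zeta|^{1-n}$ where $|z-x|<|x-\zeta|/2$, and use \eqref{mass} elsewhere. The result is
\begin{equation}\label{meanH}
\fint_{B(x,t)}|\E(\xi,\zeta)-e_\zeta|\,d\xi\lesssim_Nt^\alpha|x-\zeta|^{1-n-\alpha}.
\end{equation}
Letting $t\to0$ shows that $0\leq e_y\lesssim r^{1-n}$.

\textit{Step 2: A lower bound.} Since $n>3/2$,
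$$
|z-x|^{1-n}|z-y_0|^{1-n}\lesssim\rho^{\frac32-n}\big(|z-x|^{\frac12-n}+|z-y_0|^{\frac12-n}\big).
$$
Use \eqref{ZN} on $B(x,1)\subset B(y_0,2)$ and \eqref{mass} outside $B(x,1)$. This gives
$$
e_{y_0}\geq C^{-1}\rho^{1-n}-CN\rho^{\frac32-n}-C.
$$
Choose $\rho_0$ so small that $e_{y_0}\gtrsim\rho^{1-n}$.

\textit{Step 3: Cancellation at $x$.} Put $c:=e_y/e_{y_0}$, so that $0\leq c\lesssim(\rho/r)^{n-1}$, and let $w:=\E(\cdot,y)-c\,\E(\cdot,y_0)$. As $r\leq\rho$, estimate \eqref{meanH} gives
$$
\fint_{B(x,t)}|w|\lesssim_Nt^\alpha r^{1-n-\alpha}.
$$
In $B(x,r)$ the function $w$ is a locally bounded solution of $Lw+Vw=0$. Test this equation with $\psi w(w^2+\eps^2)^{-1/2}$, where $0\leq\psi\in C_c^\infty(B(x,r))$, and let $\eps\to0$. Since $V\geq0$, it follows that $|w|$ is a subsolution for $L$. The supremum bound in \eqref{DG} then yields
\begin{equation}\label{wsmall}
|w(z)|\lesssim_N|z-x|^\alpha r^{1-n-\alpha}\qquad\text{for almost every }z\in B(x,r/4).
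\end{equation}

\textit{Step 4: Differentiation.} By \eqref{res},
$$
D_sw(x)=D_s\E^0(x,y)-cD_s\E^0(x,y_0)-\int D_s\E^0(x,z)V(z)w(z)\,dz.
$$
The integrand is dominated by $2C_1\max(|x-z|^{-n},1)V(z)|w(z)|$. The integral of this majorant over $B(x,r/4)$ is $\lesssim_{N,C_1}r^{1-n}$, by \eqref{wsmall} and \eqref{ZN}. Outside $B(x,1)$ it is $\lesssim_{C_1}1+c\lesssim r^{1-n}$, by \eqref{mass}. In the remaining region $|x-z|^{-n}\lesssim r^{-1/2}|x-z|^{1/2-n}$. There \eqref{3G} and \eqref{ZN} bound the integral by a multiple of
$$
r^{-\frac12}\big(r^{1-n}+c\rho^{1-n}\big)\lesssim r^{\frac12-n}.
$$
Thus $\nabla w(x)$ exists, by dominated convergence. Since $c|\nabla_1\E^0(x,y_0)|\lesssim_{C_1}r^{1-n}/\rho$, we obtain
$$
|\nabla w(x)-\nabla_1\E^0(x,y)|\lesssim_{N,C_1}\rho^{-1}r^{\frac12-n}.
$$
Finally $\nabla_1\E(x,y)=\nabla w(x)+c\nabla_1\E(x,y_0)$, and $c\lesssim r^{1/2-n}$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{quant}}\label{sec:proof}

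\subsection{A Localised Estimate}

Both theorems rest on the following comparison in the potential-free case.

\begin{prop}\label{local}
There is $\eps_1=\eps_1(d,\lambda,\Lambda)\in(0,\eps_0]$ with the following property. Let $k_0\geq0$ and $A_*\in\MM$, and let $F$ be a Borel set with $\diam F\leq r_{k_0}$ such that
\begin{equation}\label{good}
\tau_{k_0}(x)+|A_{k_0}(x)-A_*|\leq\eps_1
\end{equation}
for all $x\in F$. If $\sigma$ is carried by $F$ and has growth $c_0$, then
$$
c_0+\|T^0\|_\sigma\simeq c_0+\|R\|_\sigma.
$$
\end{prop}

\begin{proof}
Let $H_*:=\nabla\Gamma(\cdot;A_*)$. For $x\in F$ and $k\geq k_0$ put
$$
\Delta_k(x,z):=Q_k(x)\nabla\Gamma(z;A_k(x))-H_*(z).
$$
This function is odd and homogeneous of degree $-n$ in $z$. By \eqref{BV}, \eqref{good} and the bound $|A_{k+1}-A_k|\lesssim\omega_k$, we have for every $m$ that
\begin{equation}\label{var}
\sup_k\|\Delta_k(x,\cdot)\|_{C^m(\mathbb S^n)}+\sum_k\|\Delta_{k+1}(x,\cdot)-\Delta_k(x,\cdot)\|_{C^m(\mathbb S^n)}\lesssim_m\eps_1.
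\end{equation}

Let $(Y_j)$ be an orthonormal basis for the odd functions in $L^2(\mathbb S^n)$ consisting of spherical harmonics, and put $H_j(z):=|z|^{-n}Y_j(z/|z|)$. The norms $[H_j]$ and the number of harmonics of each degree grow polynomially with the degree. Integrating by parts with the spherical Laplacian, we find $m=m(d)$ and numbers $\gamma_j>0$ such that
$$
|\langle g,Y_j\rangle|\leq\gamma_j\|g\|_{C^m(\mathbb S^n)},\qquad\sum_j\gamma_j[H_j]\lesssim1.
$$
Hence $\Delta_k(x,z)=\sum_ja_{k,j}(x)H_j(z)$, where by \eqref{var}
$$
\sup_k|a_{k,j}(x)|+\sum_k|a_{k+1,j}(x)-a_{k,j}(x)|\lesssim\eps_1\gamma_j.
$$

Fix $0<t\leq r_{k_0}$ and choose $l>k_0$ with $t\leq2r_l<2t$. Summation by parts in $k$ gives
\begin{equation}\label{abel}
\Big|\sum_{k=k_0}^l\int_{2r_k<|x-y|\leq4r_k}\Delta_k(x,x-y)f(y)\,d\sigma(y)\Big|\lesssim\eps_1\sum_j\gamma_j\sup_{s\geq t}|(H_j)_{\sigma,s}f(x)|.
\end{equation}
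By \eqref{m3}, the right side has norm $\lesssim\eps_1(c_0+\|H_*\|_{\sigma,t})\|f\|_{L^2(\sigma)}$.

The difference $T^0_{\sigma,t}f-(H_*)_{\sigma,t}f$ consists of the sum on the left of \eqref{abel} and two error terms. The first comes from $t<|x-y|\leq2r_l$, and it is $O(M_\sigma f)$ by \eqref{size}. By \eqref{exp}, the kernel of the second is bounded by a multiple of $W(x,y)+W(y,x)$, where
$$
W(x,y):=\sum_{k\geq k_0}\eta_k(x)r_k^{-n}\mathbf 1_{\{|x-y|\leq4r_k\}}.
$$
By \eqref{tele}, the operator with kernel $W$ is dominated on $F$ by a multiple of $M_\sigma$. So this operator and its adjoint have norm $\lesssim c_0$. Altogether,
$$
\|T^0_{\sigma,t}-(H_*)_{\sigma,t}\|_{L^2(\sigma)\to L^2(\sigma)}\leq Cc_0+C\eps_1\|H_*\|_{\sigma,t}.
$$
This also holds for $t>r_{k_0}$, when both operators vanish.

Choose $\eps_1$ with $C\eps_1\leq1/2$ and take the supremum over $t\geq\eps$. Since $\|H_*\|_{\sigma,\eps}\lesssim\sigma(F)\eps^{-n}$ is finite, we can absorb it and obtain
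$$
c_0+\|T^0\|_{\sigma,\eps}\simeq c_0+\|H_*\|_{\sigma,\eps}.
$$
Now let $\eps\to0$. Theorem~\ref{known}(b) and \eqref{DTA} show that $c_0+\|H_*\|_\sigma\simeq c_0+\|R\|_\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the density theorem \cite[Theorem 6.9]{Mat}: on a Borel set where $N^{-1}\leq\Theta^{n,*}(\cdot,\mu)\leq N$, the measures $\mu$ and $\HH^n$ are comparable. In particular $\mu\ll\HH^n$, so $\mu$ has no atoms and is carried by $\bigcup_NZ_N$. By exhaustion, it suffices to show that every Borel set $E$ with $\mu(E)>0$ contains a rectifiable set of positive measure.

We have $\tau_k\to0$ almost everywhere, and $\MM$ is covered by finitely many balls of radius $\eps_1/2$. Hence there are $N$, $k_0\geq0$, $A_*\in\MM$ and a compact set $F_1\subset E\cap Z_N$ of positive measure on which \eqref{good} holds and
$$
\Theta^{n,*}(x,\mu)\geq N^{-1},\qquad\mu(B(x,t))\leq Nt^n\quad(0<t\leq2).
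$$
By Theorem~\ref{expansion}, the points of $F_1$ are regular with a common constant.

The kernel exists $\mu\times\mu$-almost everywhere. By Fubini's theorem there is $y_0\in\supp(\mu|_{F_1})$ such that $\nabla_1\E(x,y_0)$ exists for $\mu$-almost every $x$. We can therefore choose a compact set $F\subset F_1\cap B(y_0,\rho_0)\setminus\{y_0\}$ of positive measure such that $\nabla_1\E(\cdot,y_0)$ exists and is bounded on $F$, and
$$
\diam F\leq\min\{r_{k_0},\dist(y_0,F)\}.
$$

The measure $\sigma:=\mu|_F$ has growth $2^nN$, and $\|T\|_\sigma<\infty$ by hypothesis. Proposition~\ref{potL1} bounds $|\nabla_1\E-\nabla_1\E^0|$ on $F\times F$ by a multiple of $|x-y|^{1/2-n}$. By Schur's test this kernel defines a bounded operator on $L^2(\sigma)$. Hence $\|T^0\|_\sigma<\infty$, and Proposition~\ref{local} gives $\|R\|_\sigma<\infty$. Since $\sigma$ is comparable to $\HH^n|_F$, Theorem~\ref{known}(a) shows that $F$ is rectifiable.

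Thus $\mu$ is rectifiable. A rectifiable measure has positive density almost everywhere \cite[Chapter 16]{Mat}, so $\mu$ is not totally irregular.\qed

\subsection{Proof of Theorem \ref{quant}}

Constants may now depend on the data listed in the theorem, and we may assume $D\geq1$ and $q<d$. By hypothesis $\tau_k\to0$ uniformly. Also $|A_k(x)-A_k(x')|\lesssim\omega_{k-1}(x)$ when $|x-x'|\leq r_k$. So there is $k_0$ such that every set of diameter at most $r_{k_0}$ satisfies \eqref{good} for some $A_*$.

Partition $B(0,D)$ into finitely many Borel sets $F_i$ of diameter at most $r_{k_0}/3$. If $\dist(F_i,F_j)\leq r_{k_0}/3$, then Proposition~\ref{local} applies to $\mu|_{F_i\cup F_j}$. Otherwise both $R$ and $T^0$ are bounded functions on $F_i\times F_j$, by \eqref{size}. Summing over the pairs $(i,j)$ gives $1+\|T^0\|_\mu\simeq1+\|R\|_\mu$.

It remains to bound $T-T^0$. Adams' trace inequality \cite[Theorem 7.2.2]{AH} states that, for $1<q<d$ and $\mu$ of growth $c_0$, convolution with $|z|^{-n}$ maps $L^q(\R^d)$ into $L^p(\mu)$, where $p=qn/(d-q)$. Hence $\|J\|_{L^p(\mu)}\lesssim1$, and Proposition~\ref{potJ} applies at $\mu\times\mu$-almost every pair.

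Since $q>d/2$, we have $p>n\geq2$, and so $(n-1)p'<n$. Thus $|x-y|^{1-n}$ is uniformly bounded in $L^{p'}(\mu)$ in each variable. By Young's inequality for integral operators, this kernel maps $L^2(\mu)$ into $L^s(\mu)$, where $1/s=1/2-1/p$. H\"older's inequality then shows that $J(x)|x-y|^{1-n}$ defines a bounded operator on $L^2(\mu)$, and so does its transpose. Now \eqref{Jbound} gives $\|T-T^0\|_\mu\lesssim1$.\qed

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

For part (a), we surround each piece of a Cantor set with a coating. The coating slightly reduces a constant gradient inside it and has no effect outside. These are neutral inclusions in the spirit of Hashin and Shtrikman \cite{HS}. Coefficients adapted to a Cantor set were used for a different purpose by David and Mayboroda \cite{DM}.

\subsection{The Measures}\label{cantor}

Fix an even integer $b\geq8$, depending on $d$, so large that $B(0,1/4)$ contains $2b^n$ points at mutual distances at least $4/b$. This is possible because $n<d$. Put $l_k:=b^{-k}$, and choose numbers $N_k\in\{b^n/2,b^n,2b^n\}$.

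The closed unit ball has generation $0$. A ball of generation $k-1$ with centre $z$ has $N_k$ children. These are closed balls of radius $l_k$ whose centres lie in $B(z,l_{k-1}/4)$ and are at least $4l_k$ apart. The children lie in $B(z,3l_{k-1}/8)$, and distinct balls of generation $k$ are at distance at least $2l_k$.

Let $K$ be the limit set. Let $\mu$ be the probability measure on $K$ that gives equal mass to the balls of each generation. In generation $k$ this mass is $\theta_kl_k^n$, where $\theta_k:=\prod_{i=1}^k(b^n/N_i)$. For $x\in K$,
$$
\mu(B(x,l_k))=\mu(B(x,2l_k))=\theta_kl_k^n,
$$
so $\mu(B(x,t))\simeq\theta_kt^n$ for $l_{k+1}\leq t\leq l_k$. We can choose the $N_k$ so that $\theta_k\leq1$, $\limsup\theta_k=1$ and $\liminf\theta_k=0$. Then $\mu$ is totally irregular. If instead $N_k=b^n$ for all $k$, then $\mu$ is Ahlfors regular. Its density exists at no point of $K$, so it is purely unrectifiable. The next two subsections apply to either choice.

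\subsection{The Coefficients}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. For small $\eps\geq0$ put $f_\eps(t):=t(1-\eps\chi(t))$. Writing $\hat z=z/|z|$, define
\begin{gather*}
\Phi_\eps(z):=f_\eps(|z|)\hat z,\qquad\beta_\eps(t):=\frac{(t^nf_\eps'(t))'}{nt^{n-2}f_\eps(t)},\\
P_\eps(z):=(\beta_\eps(|z|)-1)(I-\hat z\otimes\hat z).
\end{gather*}
We have $\beta_\eps=1$ wherever $\chi$ is locally constant. So $P_\eps$ is smooth, is supported in $\{1/2\leq|z|\leq3/4\}$, and satisfies $\|P_\eps\|_{C^1}\lesssim\eps$. The components of $\hat z$ are spherical harmonics with eigenvalue $n$. In polar coordinates, with $t=|z|$, we therefore get
$$
\dv\big((I+P_\eps)\nabla\Phi_\eps\big)=\big(t^{-n}(t^nf_\eps')'-nt^{-2}\beta_\eps f_\eps\big)\hat z=0
$$
componentwise. Note that $\Phi_\eps(z)=(1-\eps)z$ for $|z|\leq1/2$, and $\Phi_\eps(z)=z$ for $|z|\geq3/4$.

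We may assume $\vartheta(1)\leq1$. Let $a>0$ be small, depending only on $d$. Put $a_k:=a\vartheta(l_k)$ and $\pi_k:=\prod_{0\leq i<k}(1-a_i)$. The failure of the Dini condition means that $\sum a_k=\infty$, so $\pi_k\to0$. Define
$$
A(x):=I+\sum_{k\geq0}\sum_zP_{a_k}\Big(\frac{x-z}{l_k}\Big),
$$
where $z$ runs over the centres of generation $k$. The summands have disjoint supports, so $|A-I|\lesssim a$. Between two points $x$ and $y$, each summand varies by at most
$$
Ca\vartheta(l_k)\min(1,|x-y|/l_k)\leq Ca\vartheta(|x-y|),
$$
because $\vartheta$ is concave and non-decreasing. At most two summands are non-zero at $x$ or $y$. So for small $a$ the matrix $A$ has the required ellipticity and modulus of continuity. Off $K$ it is smooth, with $|\nabla A|\lesssim1/\dist(\cdot,K)$.

Next we construct $d$ solutions. Let $A^{(k)}$ be defined like $A$, using only the generations below $k$, and let $U_0(x):=x$. Suppose that $U_k$ is smooth, solves $\dv A^{(k)}\nabla U_k=0$, and has derivative $\pi_kI$ on each ball of generation $k$. On such a ball, with centre $z$, set
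$$
U_{k+1}(x):=U_k(z)+\pi_kl_k\Phi_{a_k}\Big(\frac{x-z}{l_k}\Big),
$$
and set $U_{k+1}:=U_k$ elsewhere. Then $U_{k+1}$ has the same properties at level $k+1$, and $|U_{k+1}-U_k|\leq a\pi_kl_k$.

The maps $U_k$ are uniformly Lipschitz and $A^{(k)}\to A$ uniformly. So the limit $U:=\lim U_k$ satisfies $LU=0$. Put $t_k:=l_k/2$. For $x\in K$, the ball $B(x,t_k)$ lies in a ball of generation $k$. Consequently
\begin{equation}\label{Ulin}
|U(\xi)-U(x)-\pi_k(\xi-x)|\lesssim a\pi_kt_k\qquad(x\in K,\ \xi\in B(x,t_k)).
\end{equation}

\subsection{Vanishing of the Kernel}

All solutions inherit the decay of $U$. We prove this by an iteration of the kind introduced by Avellaneda and Lin \cite{AL}.

\begin{lem}\label{decay}
Let $a$ be small enough. If $x\in K$ and $Lu=0$ in $B(x,t_k)$, then
$$
\sup_{B(x,t_j)}|u-u(x)|\lesssim\frac{\pi_jt_j}{\pi_kt_k}\sup_{B(x,t_k)}|u|\qquad(j\geq k).
$$
\end{lem}

\begin{proof}
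Write $B_j:=B(x,t_j)$. Suppose that $Lv=0$ and $|v|\leq mt_j$ in $B_j$. Let $h$ be the harmonic function in $\frac12B_j$ with the same boundary values as $v$. Since $|A-I|\lesssim a$, the energy, Poincar\'e and Caccioppoli inequalities give
$$
\Big(\fint_{\frac12B_j}|v-h|^2\Big)^{1/2}\lesssim amt_j.
$$
Put $p:=\nabla h(x)$. Then $|p|\lesssim m$, and $|\nabla^2h|\lesssim m/t_j$ on $\frac14B_j$. The function
$$
\tilde v:=v-h(x)-\pi_j^{-1}p\cdot(U-U(x))
$$
is a solution. For an integer $\nu\geq1$, we combine \eqref{DG}, \eqref{Ulin} and Taylor's formula to get
$$
\sup_{B_{j+\nu}}|\tilde v|\lesssim\fint_{2B_{j+\nu}}|\tilde v|\lesssim mt_j\big(b^{-2\nu}+ab^{\nu d/2}\big).
$$
Choose $\nu$ large, and then $a$ small, so that $|\tilde v|\leq mt_{j+\nu}/8$ on $B_{j+\nu}$ and $(1-a)^\nu\geq1/2$. Subtracting $\tilde v(x)$, we obtain
$$
\big|v-v(x)-\pi_j^{-1}p\cdot(U-U(x))\big|\leq\tfrac14mt_{j+\nu}\qquad\text{on }B_{j+\nu}.
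$$

Iterate this along $j_i:=k+i\nu$, starting with $v=u$ and $m=t_k^{-1}\sup_{B_k}|u|$. We find vectors $p_s$ with $|p_s|\lesssim4^{-s}m$ such that, for $i\geq1$,
$$
\Big|u-u(x)-\sum_{s<i}\pi_{j_s}^{-1}p_s\cdot(U-U(x))\Big|\leq4^{-i}mt_{j_i}\qquad\text{on }B_{j_i}.
$$
Since $\pi_{j_s}\geq2^{-s}\pi_k$, we have $\sum_s\pi_{j_s}^{-1}|p_s|\lesssim m/\pi_k$ and $4^{-i}\leq\pi_{j_i}/\pi_k$. Also $|U-U(x)|\lesssim\pi_{j_i}t_{j_i}$ on $B_{j_i}$, by \eqref{Ulin}. This proves the lemma for $j=j_i$, and the other values of $j$ follow with a larger constant.
\end{proof}

Since $\pi_j\to0$, every local solution $u$ satisfies $u(\xi)-u(x)=o(|\xi-x|)$, locally uniformly for $x\in K$. So $u$ is differentiable at such points, with zero gradient. Off $K$ it is smooth. If $t=\dist(\xi,K)$, then $|\nabla A|\lesssim1/t$ on $B(\xi,t/2)$, and the rescaled Schauder estimate gives
$$
|\nabla u(\xi)|\lesssim t^{-1}\operatorname{osc}_{B(\xi,t/2)}u.
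$$
This tends to zero as $\xi$ approaches a point of $K$ in the domain of $u$. Hence $u$ is $C^1$.

In particular $\nabla_1\E^0(x,z)=0$ for all $x\in K$ and $z\neq x$. The proof of \eqref{size}, with Lemma~\ref{decay} and \eqref{Ds} in place of Lemma~\ref{diff}, shows that every $x\in K$ is regular. If $V\in L^q_{\loc}$ with $q>1$, then $J$ is finite $\mu$-almost everywhere by Remark~\ref{auto}. Formula \eqref{dres} now gives $\nabla_1\E=0$ at $\mu\times\mu$-almost every pair. This proves Theorem~\ref{sharp}(a).\qed

\subsection{Potentials Below the Critical Exponent}

Let $1<q<d/2$ and choose $\gamma>0$ with $(2+2\gamma)q<d$. Take $A=I$ and $V(x):=|x|^{-2-2\gamma}$. This power weight belongs to $RH_q$.

Let $\sigma$ be the Ahlfors regular measure from Section~\ref{cantor}. Put $s_j:=4^{-j}$ and $\rho_j:=s_j^{1+\gamma}$, and consider only those $j\geq1$ with $\rho_j\leq s_j/10$. Let $\sigma_j$ be $s_j^n$ times the image of $\sigma$ under $z\mapsto s_j(e_1+z/10)$. In the notation of Lemma~\ref{moll}, set
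$$
\mu_j:=(\sigma_j)^{\rho_j},\qquad\mu:=\sum_j\mu_j.
$$
Each $\mu_j$ is supported in $\overline B(s_je_1,s_j/5)$, has growth $\lesssim1$, and has Lebesgue density $\lesssim1/\rho_j$. A ball of radius $t$ meets at most one of these supports with $s_j>10t$, and the measures with $s_j\leq10t$ have total mass $\lesssim t^n$. So $\mu$ has growth $\lesssim1$.

Suppose that $\|R\|_\mu<\infty$. By scaling, $\|R\|_{\sigma^\eps}$ would be bounded along $\eps=10s_j^\gamma\to0$. Then \eqref{m2} would give $\|R\|_\sigma<\infty$, contrary to Theorem~\ref{known}(a). Hence $R_\mu$ is unbounded.

To bound $T$, let $x\in\supp\mu_j$ and $y\in\supp\mu\setminus\{0,x\}$. Put $r:=|x-y|$ and $s:=\min(r,s_j)/4$. On $B(x,s)$ we have $V\simeq\rho_j^{-2}$, and $u:=\E(\cdot,y)$ satisfies $\Delta u=Vu$ and $0\leq u\lesssim r^{1-n}$. For $\xi\in B(x,s/2)$ and a small constant $c'>0$, the function
$$
z\mapsto\sum_{i=1}^d\cosh\big(c'(z_i-\xi_i)/\rho_j\big)
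$$
is a supersolution in $B(\xi,s/2)$. It equals $d$ at the centre and is $\gtrsim e^{cs/\rho_j}$ on the boundary, for some $c>0$. The maximum principle gives $u\lesssim r^{1-n}e^{-cs/\rho_j}$ on $B(x,s/2)$. The gradient estimate for Poisson's equation on $B(x,\min(s/2,\rho_j))$ then yields
$$
|\nabla_1\E(x,y)|\lesssim r^{1-n}\big(s^{-1}+\rho_j^{-1}\big)e^{-cs/\rho_j}.
$$

If $y\in\supp\mu_j$, then $s=r/4$, and the Lebesgue integral of the right side in either variable is $\lesssim\rho_j$. By the density bound and Schur's test, $\|T\|_{\mu_j}\lesssim1$ uniformly in $j$. If $y\notin\supp\mu_j$, then $r\gtrsim s_j\simeq s$, and the right side is $\lesssim s_j^{-n-\gamma}\exp(-c''s_j^{-\gamma})\lesssim_\gamma1$. Thus $T^V_{I,\mu}$ is the sum of a uniformly bounded block diagonal operator and an operator with bounded kernel on a finite measure space. This proves Theorem~\ref{sharp}(b).\qed

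\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987).

\bibitem{BMR} J. Bailey, A.~J. Morris and M.~C. Reguera, \emph{Unboundedness of potential dependent Riesz transforms for totally irregular measures}, arXiv:2001.05526.

\bibitem{CV} Y. Capdeboscq and M.~S. Vogelius, \emph{A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction}, M2AN Math. Model. Numer. Anal. \textbf{37} (2003).

\bibitem{CMT} J.~M. Conde-Alonso, M. Mourgoglou and X. Tolsa, \emph{Failure of $L^2$ boundedness of gradients of single layer potentials for measures with zero low density}, Math. Ann. \textbf{373} (2019).

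\bibitem{DT} D. D\k{a}browski and X. Tolsa, \emph{The measures with $L^2$-bounded Riesz transform and the Painlev\'e problem}, arXiv:2402.08615.

\bibitem{DM} G. David and S. Mayboroda, \emph{Good elliptic operators on Cantor sets}, arXiv:2007.01745.

\bibitem{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque \textbf{193} (1991).

\bibitem{DK} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017).

\bibitem{ENV} V. Eiderman, F. Nazarov and A. Volberg, \emph{The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$}, J. Anal. Math. \textbf{122} (2014).

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. \textbf{37} (1982).

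\bibitem{HL} Q. Han and F.-H. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, 2011.

\bibitem{HS} Z. Hashin and S. Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. \textbf{33} (1962).

\bibitem{HK} S. Hofmann and S. Kim, \emph{The Green function estimates for strongly elliptic systems of second order}, Manuscripta Math. \textbf{124} (2007).

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MM} V. Maz'ya and R. McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, arXiv:1004.1618.

\bibitem{MMP} A. Merlo, M. Mourgoglou and C. Puliatti, \emph{Layer potentials for elliptic operators with DMO-type coefficients: big pieces $Tb$ theorem, quantitative rectifiability, and free boundary problems}, arXiv:2505.23478.

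\bibitem{MMPT} A. Molero, M. Mourgoglou, C. Puliatti and X. Tolsa, \emph{$L^2$-boundedness of gradients of single layer potentials for elliptic operators with coefficients of Dini mean oscillation-type}, Arch. Ration. Mech. Anal. \textbf{247} (2023), arXiv:2112.07332.

\bibitem{NTV1} F. Nazarov, X. Tolsa and A. Volberg, \emph{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. \textbf{213} (2014).

\bibitem{NTV2} F. Nazarov, X. Tolsa and A. Volberg, \emph{The Riesz transform, rectifiability, and removability for Lipschitz harmonic functions}, Publ. Mat. \textbf{58} (2014), arXiv:1212.5431.

\bibitem{NTrV} F. Nazarov, S. Treil and A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Internat. Math. Res. Notices (1998), no.~9.

\bibitem{PPT} L. Prat, C. Puliatti and X. Tolsa, \emph{$L^2$-boundedness of gradients of single-layer potentials and uniform rectifiability}, Anal. PDE \textbf{14} (2021).

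\bibitem{Shen} Z. Shen, \emph{On fundamental solutions of generalized Schr\"odinger operators}, J. Funct. Anal. \textbf{167} (1999).

\end{thebibliography}

\end{document}
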